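# A short proof of the Eisenstein conjecture for Weyl group multiple Dirichlet series

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Chen proved that the first Whittaker coefficient of a metaplectic Borel Eisenstein series is a Weyl group multiple Dirichlet series, provided the metaplectic dual root datum is adjoint. We give a short proof that does not need this hypothesis and does not assume the metaplectic Casselman–Shalika formula. Each term of the Dirichlet series is the integral over one Iwasawa cell. Its coefficient is identified by a rank one integral and a comparison of leading terms.

## 1. Introduction

**Known results.** The Eisenstein conjecture [BBCFH, BBF1] says that Whittaker coefficients of metaplectic Borel Eisenstein series are Weyl group multiple Dirichlet series. It was proved for $A_2$ by Brubaker, Bump, Friedberg and Hoffstein [BBFH], in type $A$ by Brubaker, Bump and Friedberg [BBF2], and in type $B$ by Friedberg and Zhang [FZ].

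The only proof for all types that I know of is Chen's [Ch, Theorem 5.3.3]; see also the recent account in [PW]. It treats the first coefficient and assumes that the dual root datum is adjoint. For $\mathrm{SL}_N$, this means that the degree of the cover is prime to $N$.

Chen writes the coefficient as an infinite sum of Euler products, indexed by classes modulo a metaplectic lattice. He evaluates the local factors using the metaplectic Casselman–Shalika formula of McNamara [Mc] and Patnaik–Puskás [PP]. He then regroups the Dirichlet series by the same classes and matches two explicit gluing factors.

**What is new.**

1. We write the inducing section as a sum with at most one nonzero term. Integrating it gives the Dirichlet series term by term (§3). No regrouping, gluing factors or spaces of Whittaker functionals are needed. If one grants the Casselman–Shalika formula, as Chen does, §3 is the whole proof.
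2. We prove the needed case of that formula directly (§4), without intertwining operators, Iwahori-fixed vectors or Demazure–Lusztig operators.
3. The theorem holds without the adjoint hypothesis, and also over function fields. Formula (10) below answers the question at the end of [Ch, Appendix B]: the coefficients are the values of a factorizable genuine function on the torus.

Like Chen, we treat only the first Whittaker coefficient.

**Credits.** Treating the bad places together follows [BBF2]. The observation that factorizable functions are twisted multiplicative is in [Ch, Appendix B]. The rank one integral is classical; see [KP] and [PP], from which we also take the generating function $\Theta$. That functional equations and a constant term determine the untwisted $p$-part is due to Chinta, Friedberg and Gunnells [CFG] and to Friedlander [Fr]. We prove what we use of these. The only results we quote are those needed to define the two sides, recalled in §2.

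## 2. Definitions and statement

### 2.1. Notation

Let $k$ be a global field containing $2n$ distinct $2n$-th roots of unity, with adèle ring $\mathbb A$. Fix an embedding $\mu_n\subset\mathbb C^\times$. Let $S$ be a nonempty finite set of places, containing the archimedean places and those dividing $n$, such that the ring $\mathfrak o_S$ of $S$-integers is principal. For each $v\notin S$ fix a generator $\pi_v$ of the corresponding prime. Let $\mathfrak o_S^+$ be the monoid generated by the $\pi_v$.

Let $(\, ,\,)_v$ be the $n$-th order Hilbert symbol. As $-1$ is an $n$-th power, $(-1,a)_v=(a,a)_v=1$. For $v\notin S$ the symbol is trivial on pairs of units, and $a\mapsto(a,\pi_v)_v$ defines a character of $(\mathcal O_v/\pi_v)^\times$ of order $n$. For coprime $a,b\in\mathfrak o_S$ put
$$\Big(\frac ab\Big)=\prod_{v\notin S,\ v\mid b}(a,b)_v .$$
Put $k_S=\prod_{v\in S}k_v$. The symbol $(\, ,\,)_S=\prod_{v\in S}(\, ,\,)_v$ is trivial on the finite index subgroup $\Omega=\mathfrak o_S^\times k_S^{\times n}$ of $k_S^\times$.

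Let $G$ be a simply connected Chevalley group, with maximal torus $T$, opposite maximal unipotent subgroups $U,U^-$, simple roots $\alpha_1,\dots,\alpha_r$, and Weyl group $W$ with simple reflections $\sigma_i$. Let $Y$ be the coroot lattice. For $\xi=\sum\xi_i\alpha_i^\vee$ put $\operatorname{ht}\xi=\sum\xi_i$, and write $\xi\le0$ if all $\xi_i\le0$. The simple coroots identify $T$ with $\mathbb G_m^r$.

Let $Q$ be the invariant quadratic form on $Y$ equal to $1$ on short coroots, and let $\mathsf B$ be its bilinear form. With $Q_i=Q(\alpha_i^\vee)$, we have $\mathsf B(\xi,\alpha_i^\vee)=Q_i\langle\xi,\alpha_i\rangle$. Put $b_{ii}=Q_i$, and $b_{ij}=\mathsf B(\alpha_i^\vee,\alpha_j^\vee)$ for $i<j$. For a coroot $\beta$ put $n_\beta=n/\gcd(n,Q(\beta))$, and let $n_i=n_{\alpha_i^\vee}$.

### 2.2. The cover

We use the following standard facts about the $n$-fold covers $\tilde G_v$, $\tilde G_S$, $\tilde G_{\mathbb A}$ of $G(k_v)$, $G(k_S)$, $G(\mathbb A)$; see [St, §6], [Ma], [Mo] and [PP, §3]. A function on a cover is *genuine* if $f(\zeta g)=\zeta f(g)$ for $\zeta\in\mu_n$.

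**(a)** The root elements have canonical lifts $x_\alpha(z)$ satisfying Steinberg's relations. These lift $U$, $U^-$ and their Weyl conjugates, compatibly with conjugation. Put
$$x_i=x_{\alpha_i},\quad y_i=x_{-\alpha_i},\quad w_i(a)=x_i(a)y_i(-a^{-1})x_i(a),\quad h_i(a)=w_i(a)w_i(1)^{-1}.$$
Then $h_i(a)h_i(b)=(a,b)_v^{Q_i}h_i(ab)$, and $h_i(a)h_j(b)=(a,b)_v^{b_{ij}}h_j(b)h_i(a)$ for $i<j$. So $h_v(c)=h_1(c_1)\cdots h_r(c_r)\in\tilde G_v$ satisfies
$$h_v(cc')=h_v(c)\,h_v(c')\prod_{i\le j}(c_i',c_j)_v^{b_{ij}}. \tag{1}$$
The same holds with $S$ in place of $v$. The relation $w_i(a^{-1})=w_i(1)h_i(a)$ gives
$$y_i(z)=x_i(z^{-1})\,w_i(1)\,h_i(-z)\,x_i(z^{-1})\qquad(z\neq0). \tag{2}$$

**(b)** For $v\notin S$, the group $K_v$ generated by the $x_\alpha(\mathcal O_v)$ maps isomorphically onto $G(\mathcal O_v)$. Put $K^S=\prod_{v\notin S}K_v$ and $\pi_v^\xi=h_v(\pi_v^{\xi_1},\dots,\pi_v^{\xi_r})$. By (1), $\xi\mapsto\pi_v^\xi$ is a homomorphism. The Iwasawa decomposition reads
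$$\tilde G_v=\bigsqcup_{\zeta\in\mu_n,\ \xi\in Y}\zeta K_v\pi_v^\xi U(k_v).$$

**(c)** The diagonal elements $(x_\alpha(z))_v$, $z\in k$, generate a copy of $G(k)$ in $\tilde G_{\mathbb A}$. In it, $C\in T(k)$ becomes $h(C)=(h_v(C))_v$.

Let $\psi$ be a character of $\mathbb A/k$ with conductor $\mathcal O_v$ at every $v\notin S$. We also write $\psi$ for the character of $U^-(\mathbb A)$ with $\psi(y_i(z))=\psi(z)$. We normalize measures so that $U^-(\mathbb A)/U^-(k)$, and each $U^-(\mathcal O_v)$ with $v\notin S$, has volume $1$.

### 2.3. The multiple Dirichlet series

We recall the construction of Chinta and Gunnells [CG, §§3–4], in the form used in [PP, Ch]. Fix $v\notin S$, let $q$ be the size of its residue field, and put
$$\mathsf g_j=\sum_{a\in(\mathcal O_v/\pi_v)^\times}(a,\pi_v)_v^j\,\psi_v(a/\pi_v).$$
Then $\mathsf g_j=-1$ if $n\mid j$, and $\mathsf g_j\mathsf g_{-j}=q$ otherwise.

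In $\mathbb C[Y]$ put $t_i=e^{-\alpha_i^\vee}$ and $X_i=t_i^{n_i}$. For $\xi\in Y$ let $m=\langle\xi,\alpha_i\rangle$, and let $\bar m\in\{0,\dots,n_i-1\}$ be its residue modulo $n_i$. Define linear operators by
$$A_ie^\xi=e^{\sigma_i\xi}\Big[(1-q^{-1})\,t_i^{-\bar m}+q^{-1}\mathsf g_{(m+1)Q_i}\big(t_i-t_i^{1-n_i}\big)\Big],\qquad \sigma_i\star e^\xi=\frac{A_ie^\xi}{1-q^{-1}X_i}. \tag{3}$$
By [CG, Theorem 3.2], $\star$ extends to an action of $W$ on $\mathbb C(Y)$. It satisfies $w\star(ab)=w(a)\,(w\star b)$ whenever $a$ is a rational function of the $e^{n_\beta\beta}$.

Put $\Delta_z=\prod_{\beta>0}(1-ze^{-n_\beta\beta})$, a product over positive coroots. The *$v$-part* is
$$N=\Delta_{1/q}\sum_{w\in W}w\star\frac1{\Delta_1}.$$
This is Chen's $\widetilde{\mathbf{CS}}(0)$. It is a polynomial in the $t_i$ [CG, §3], with constant term $1$. (For the last point, note that $X_iA_ie^\xi\in t_ie^{\sigma_i\xi}\mathbb C[t_i]$. By induction along a reduced word, the term of $w$ is a power series divisible by $e^{-\beta}$ whenever $\beta>0>w^{-1}\beta$. So only $w=1$ contributes to the constant term.)

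The function $H$ on $(\mathfrak o_S^+)^r$ is determined by two rules. Its prime power values are given by
$$N=\sum_{\xi\ge0}H(\pi_v^{\xi_1},\dots,\pi_v^{\xi_r})\,q^{-\operatorname{ht}\xi}e^{-\xi}. \tag{4}$$
When $\prod C_i$ and $\prod C_i'$ are coprime,
$$H(CC')=H(C)H(C')\prod_{i\le j}\Big(\frac{C_i'}{C_j}\Big)^{b_{ij}}\Big(\frac{C_i}{C_j'}\Big)^{b_{ij}}. \tag{5}$$

For $c\in(k_S^\times)^r$ and $s\in\mathbb C^r$ put $|c|^s=\prod|c_i|_S^{s_i}$. On $\mathfrak o_S$, the absolute value $|\cdot|_S$ is the norm. Let $\Psi$ be a function on $(k_S^\times)^r$ with
$$\Psi(c\omega)=\Psi(c)\prod_{i\le j}(\omega_i,c_j)_S^{b_{ij}}\qquad(\omega\in\Omega^r). \tag{6}$$
The Weyl group multiple Dirichlet series is
$$Z_\Psi(s)=\sum_{C\in(\mathfrak o_S^+)^r}H(C)\Psi(C)|C|^{-s}.$$

### 2.4. The theorem

By (1), $h_S$ is a homomorphism on $\Omega^r$. Let $I(s)$ be the space of continuous genuine functions $\phi$ on $\tilde G_S$ with
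$$\phi(g\,h_S(\omega)u)=|\omega|^{-s}\phi(g)\qquad(\omega\in\Omega^r,\ u\in U(k_S)).$$
Lemma 1 shows that $\phi$ has a unique extension $F_\phi$ to $\tilde G_{\mathbb A}$ that is left $K^S$-invariant and right $T(k)U(\mathbb A)$-invariant. The Eisenstein series is
$$E_\phi(g)=\sum_{\gamma\in G(k)/T(k)U(k)}F_\phi(g\gamma).$$

**Theorem.** *Let $\operatorname{Re}s_i>2$ for all $i$, let $\phi\in I(s)$, and put*
$$\Psi(c)=|c|^s\int_{U^-(k_S)}\phi(u\,h_S(c))\,\bar\psi(u)\,du.$$
*Then $\Psi$ satisfies (6), all these sums and integrals converge absolutely, and*
$$\int_{U^-(\mathbb A)/U^-(k)}E_\phi(u)\,\bar\psi(u)\,du=Z_\Psi(s).$$

Chen's inducing section is defined as follows. Let $Y_0=\{\xi\in Y:\mathsf B(\xi,Y)\subset n\mathbb Z\}$. For a ring $R$, let $T_0(R)$ be the image of $Y_0\otimes R^\times$ in $T(R)$. His hypothesis is that $Y_0=\bigoplus n_i\mathbb Z\alpha_i^\vee$. Then the symbols in (1) are trivial when $c$ or $c'$ lies in $T_0(k_v)$.

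Take $\phi\in I(s)$ with $\phi(gh_S(c))=|c|^{-s}\phi(g)$ for all $c\in T_0(k_S)$. As $nY\subset Y_0$, these are Chen's functions $\Phi_{\lambda,S}$, where $s_i=1-\langle\lambda,\alpha_i^\vee\rangle$. For $v\notin S$, let $\Phi_v$ take the value $\zeta q_v^{\sum\xi_is_i}$ on $\zeta K_v\pi_v^\xi U(k_v)$ if $\xi\in Y_0$, and $0$ otherwise. By the product formula, $\Phi_*=\phi\prod_{v\notin S}\Phi_v$ is right $T_0(k)$-invariant. Put
$$\Phi_0(g)=\sum_{\eta\in T(k)/T_0(k)}\Phi_*(g\eta).$$

**Corollary (Chen's theorem).** *For $\operatorname{Re}s_i>2$, the first Whittaker coefficient of the Eisenstein series $\sum_\gamma\Phi_0(g\gamma)$ is $[T(\mathfrak o_S):T_0(\mathfrak o_S)]\,Z_\Psi(s)$.*

*Conventions.* We take $s_i$ as in [Ch, Theorem 5.3.3], rather than as in the introduction there. We read the Godement region with strict inequalities, since the series can diverge on its boundary. Our Gauss sums are those of [CG]. The formula printed in [Ch, §2.3.2] gives our $\mathsf g_{-j}$, but the calculation in [Ch, Appendix A] uses our sign. The case $\xi=0$ of the calculation in Lemma 4 shows that the group law forces this sign.

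## 3. The global argument

For $v\notin S$, let $\delta_v$ be the genuine function on $\tilde G_v$ that equals $1$ on $K_vU(k_v)$ and vanishes outside $\mu_nK_vU(k_v)$. It is left invariant under $K_v$. It is right invariant under $U(k_v)$, and under $h_v(c)$ for $c\in(\mathcal O_v^\times)^r$.

**Lemma 1.** *The extension $F_\phi$ exists and is unique. It is given by*
$$F_\phi(g)=\sum_{C\in(k^\times/\mathfrak o_S^\times)^r}\phi\big(g_Sh_S(C)\big)\prod_{v\notin S}\delta_v\big(g_vh_v(C)\big), \tag{7}$$
*and for each $g$ at most one term is nonzero.*

*Proof.* The summand is the value of $\phi\prod\delta_v$ at $gh(C)$. This function is left $K^S$-invariant and right $T(\mathfrak o_S)U(\mathbb A)$-invariant. So the terms are well defined, and the sum has the required invariance.

Since $\mathfrak o_S$ is principal, the valuations identify $(k^\times/\mathfrak o_S^\times)^r$ with $\bigoplus_{v\notin S}Y$. By the Iwasawa decomposition, exactly one class $C$ satisfies $gh(C)\in K^S\tilde G_SU(\mathbb A)$. This proves uniqueness, and only this class can contribute to (7). For $g\in\tilde G_S$ it is $C=1$, so (7) extends $\phi$. ∎

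On the metaplectic torus at $v\notin S$ define
$$f_v(t)=\int_{U^-(k_v)}\delta_v(ut)\,\bar\psi(u)\,du .$$
Like $\delta_v$, this function is genuine and right invariant under $h_v((\mathcal O_v^\times)^r)$.

**Lemma 2.** *The support of $u\mapsto\delta_v(uh_v(c))$ in $U^-(k_v)$ is compact. It is empty unless $c\in\mathcal O_v^r$, and it is $U^-(\mathcal O_v)$ if $c=1$. In particular $f_v(1)=1$.*

*Proof.* Work in $G$, and let $p_i\in\mathbb Z[G]$ be the principal minors attached to the fundamental weights. Multiplication identifies $U^-\times U$ with the closed subscheme $p_1=\dots=p_r=1$.

An element $u$ lies in the support exactly when $uu'=\kappa c^{-1}$ for some $u'\in U(k_v)$ and $\kappa\in G(\mathcal O_v)$. Such pairs $(u,u')$ form a compact set, and for $c=1$ they are the integral pairs. Applying $p_i$ gives $c_i=p_i(\kappa)\in\mathcal O_v$. ∎

The next statement is the metaplectic Casselman–Shalika formula at the identity. We prove it in §4.

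**Proposition 3.** *For $\xi\ge0$ we have $f_v(\pi_v^\xi)=H(\pi_v^{\xi_1},\dots,\pi_v^{\xi_r})$.*

**Proof of the Theorem.**

*Convergence.* Let $F^\flat$ be the positive spherical section on the linear group $G(\mathbb A)$ with parameter $\operatorname{Re}s$. As $\Omega$ has finite index in $k_S^\times$, the function $|F_\phi|$ is bounded by a multiple of $F^\flat$ on $\tilde G_S$, and hence everywhere by invariance. By Godement's criterion [MW, II.1.5], the Eisenstein series of $F^\flat$ converges locally uniformly when all $\operatorname{Re}s_i>2$. Its big cell terms show that $F^\flat$ is integrable on $U^-(\mathbb A)$. Being factorizable, it is then also integrable on $U^-(k_S)$. This justifies all interchanges below. Property (6) follows at once from (1).

*Unfolding.* By the Bruhat decomposition, the Whittaker coefficient equals
$$\sum_{w\in W}\int_{U^-(\mathbb A)/V_w(k)}F_\phi(uw)\,\bar\psi(u)\,du,\qquad V_w=U^-\cap wUw^{-1}. \tag{8}$$
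The function $u\mapsto F_\phi(uw)$ is right $V_w(\mathbb A)$-invariant. If $w\ne1$, then $V_w(\mathbb A)$ contains some $y_i(\mathbb A)$, on which $\psi$ is nontrivial, so the term vanishes.

In the term $w=1$, insert (7) and integrate term by term. By Lemma 2 only integral $C$ contribute, and we obtain
$$\sum_{C\in(\mathfrak o_S^+)^r}\Psi(C)\,|C|^{-s}\prod_{v\notin S}f_v\big(h_v(C)\big). \tag{9}$$

*The coefficients.* It remains to show that
$$H(C)=\prod_{v\notin S}f_v\big(h_v(C)\big). \tag{10}$$
A place not dividing $\prod C_i$ contributes $1$. So for powers of one prime, (10) is Proposition 3.

Now let $C,C'$ be coprime. If $v$ divides $\prod C_i$, then $C'$ consists of units at $v$, and (1) gives
$$f_v\big(h_v(CC')\big)=f_v\big(h_v(C)\big)\prod_{i\le j}(C_i',C_j)_v^{b_{ij}}.$$
The product of these symbols over all such $v$ is $\prod_{i\le j}\big(\frac{C_i'}{C_j}\big)^{b_{ij}}$. The places dividing $\prod C_i'$ give the same expression with $C$ and $C'$ exchanged. Thus the right side of (10) satisfies (5), and so it equals $H$. ∎

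**Proof of the Corollary.** Let $g\in\tilde G_S$. The term $\Phi_*(g\eta)$ vanishes unless $\operatorname{ord}_v\eta\in Y_0$ for every $v\notin S$, that is, unless $\eta\in T(\mathfrak o_S)T_0(k)$. Each such term equals $\phi(g)$. Since $\mathfrak o_S^\times$ is a direct factor of $k^\times$, we have $T(\mathfrak o_S)\cap T_0(k)=T_0(\mathfrak o_S)$. So there are $[T(\mathfrak o_S):T_0(\mathfrak o_S)]$ such terms.

The function $\Phi_0$ is left $K^S$-invariant and right $T(k)U(\mathbb A)$-invariant. By the uniqueness in Lemma 1, $\Phi_0=[T(\mathfrak o_S):T_0(\mathfrak o_S)]\,F_\phi$. Now apply the Theorem. ∎

## 4. The local argument

Fix $v\notin S$, and drop it from $K_v$, $\mathcal O_v$, $\pi_v$, $\delta_v$ and $f_v$. Define $\Theta:\tilde G_v\to\mathbb C[Y]$ by
$$\Theta(\zeta\kappa\pi^\xi u)=\zeta\,q^{\operatorname{ht}\xi}e^\xi\qquad(\kappa\in K,\ u\in U(k_v)).$$
The coefficient of $e^{-\xi}$ in $\Theta(g)$ is $q^{-\operatorname{ht}\xi}\delta(g\pi^\xi)$. Integrating coefficient by coefficient and using Lemma 2, we get a power series with constant term $1$:
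$$M=\int_{U^-(k_v)}\Theta(u)\,\bar\psi(u)\,du=\sum_{\xi\ge0}f(\pi^\xi)\,q^{-\operatorname{ht}\xi}e^{-\xi}.$$
By (4), Proposition 3 says that $M=N$.

For a Laurent polynomial $R$, consider the equation
$$A_iR=(1-q^{-1}X_i^{-1})\,R. \tag{11}$$
It says that $R/(1-q^{-1}X_i)$ is fixed by $\sigma_i\star$. The polynomial $N$ satisfies it, because $N/\Delta_{1/q}$ is $\star$-invariant and $\sigma_i$ permutes the other factors of $\Delta_{1/q}$.

Call a coset $L\subset Y$ of $\mathbb Z\alpha_i^\vee$ an *$i$-line*, and write $R|_L$ for the part of $R$ with exponents in $L$. Both sides of (11) preserve $i$-lines. So each $N|_L$ satisfies (11).

**Lemma 4.** *For $g\in\tilde G_v$, the integral*
$$J(g)=\int_{k_v}\Theta\big(g\,y_i(z)\big)\,\bar\psi(z)\,dz$$
*is a scalar multiple of one of the polynomials*
$$P_\xi=e^\xi\Big[1+(1-q^{-1})\sum_{0<j\le m,\ n_i\mid j}t_i^j+q^{-1}\mathsf g_{(m+1)Q_i}t_i^{m+1}\Big],\qquad m=\langle\xi,\alpha_i\rangle\ge0.$$
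*Each $P_\xi$ satisfies (11).*

*Proof.* The Iwasawa decomposition for the $\sigma_i$-conjugate of $TU$ gives $g=\zeta\kappa\pi^\xi y_i(z_0)u$. Here $u$ lies in the group generated by the positive root subgroups other than that of $\alpha_i$, and $y_i(k_v)$ normalizes this group. Hence $J(g)=\zeta\psi(z_0)J(\pi^\xi)$. With $m=\langle\xi,\alpha_i\rangle$, a change of variable gives
$$J(\pi^\xi)=q^{-m}\int_{k_v}\Theta\big(y_i(z)\pi^\xi\big)\,\bar\psi(\pi^mz)\,dz .$$
The first factor of the integrand depends only on $z$ modulo $\mathcal O$. So the integral vanishes if $m<0$.

Let $m\ge0$, and give $\mathcal O$ volume $1$. The region $z\in\mathcal O$ contributes $\Theta(\pi^\xi)$ to the integral. For $z=a\pi^{-j}$ with $a\in\mathcal O^\times$ and $j\ge1$, relations (2) and (1) give
$$y_i(z)\in K\,h_i(-z)\,U(k_v)=(a,\pi)^{jQ_i}K\,\pi^{-j\alpha_i^\vee}U(k_v).$$
Since $dz=q^j\,da$, the shell $\pi^{-j}\mathcal O^\times$ contributes
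$$\Theta(\pi^\xi)\,t_i^j\int_{\mathcal O^\times}(a,\pi)^{jQ_i}\,\bar\psi(\pi^{m-j}a)\,da .$$
The last integral is $1-q^{-1}$ if $j\le m$ and $n_i\mid j$. It is $q^{-1}\mathsf g_{jQ_i}$ if $j=m+1$, and $0$ otherwise. Thus $J(\pi^\xi)=q^{\operatorname{ht}\xi-m}P_\xi$.

Summing the geometric series and comparing with (3), we find
$$P_\xi=\frac{(1-q^{-1}X_i)e^\xi-X_iA_ie^\xi}{1-X_i}=(1-q^{-1}X_i)\Big(\frac{e^\xi}{1-X_i}+\sigma_i\star\frac{e^\xi}{1-X_i}\Big).$$
The last factor is fixed by the involution $\sigma_i\star$, which gives (11). ∎

**Proof of Proposition 3.** Let $L$ be an $i$-line. Write $U^-(k_v)=U'\,y_i(k_v)$, where $U'$ is generated by the other negative root subgroups. By Fubini's theorem, applied to each coefficient,
$$M=\int_{U'}J(u')\,\bar\psi(u')\,du' .$$
By Lemma 2, all exponents of $J(u')$ are $\le0$. Only finitely many $\xi\in L$ satisfy both $\xi\le0$ and $\langle\xi,\alpha_i\rangle\ge0$. By Lemma 4, every $J(u')|_L$ lies in the span of these finitely many $P_\xi$, and therefore so does $M|_L$. Hence $M|_L$ is a Laurent polynomial satisfying (11).

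Suppose $M\ne N$, and let $\xi$ be an exponent of $M-N$ of greatest height. Then $\xi\le0$. Also $\xi\ne0$, because both constant terms are $1$. Since
$$0<\mathsf B(\xi,\xi)=\sum_i\xi_iQ_i\langle\xi,\alpha_i\rangle,$$
there is an $i$ with $\langle\xi,\alpha_i\rangle\le-1$. Let $R$ be the part of $M-N$ on the $i$-line through $\xi$. It is a Laurent polynomial satisfying (11), with highest exponent $\xi$. Let $\eta$ be its lowest exponent.

By (3), the highest exponent of $A_ie^\theta$ is $\sigma_i\theta+(n_i-1)\alpha_i^\vee$. Its coefficient is $1$ if $n_i$ divides $\langle\theta,\alpha_i\rangle+1$, and is $-q^{-1}$ times a nonzero Gauss sum otherwise. As $\sigma_i$ reverses the line, comparing highest exponents in (11) gives
$$\sigma_i\eta+(n_i-1)\alpha_i^\vee=\xi+n_i\alpha_i^\vee .$$
Pairing with $\alpha_i$ yields $\langle\eta,\alpha_i\rangle+\langle\xi,\alpha_i\rangle=-2$. But $\langle\eta,\alpha_i\rangle\le\langle\xi,\alpha_i\rangle\le-1$. So both equal $-1$, and $R=ce^\xi$ with $c\ne0$. The highest coefficients in (11) now give $c=-q^{-1}c$, a contradiction. Hence $M=N$. ∎
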